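\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{On small boundaries and Bauer simplexes: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a set of Borel probability measures on a compact metrizable space $X$. Suppose that $X$ can be almost partitioned into a fixed number of closed sets, each carrying at most a fixed fraction $\theta<1$ of the integral of any prescribed positive functions, uniformly over $\Delta$. It is shown, using only Urysohn's lemma, that $(X,\Delta)$ has the small boundary property.

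This yields short proofs of the theorems of Elliott and Niu that approximate divisibility implies the small boundary property, and that a Bauer trace simplex forces the small boundary property and $\mathcal Z$-absorption for free minimal $\Int^d$-actions and for simple non-elementary AH algebras with diagonal maps.
\end{abstract}

\maketitle

\section{Introduction}

A pair $(X,\Delta)$, consisting of a compact metrizable space and a set of Borel probability measures on it, has the small boundary property (SBP) if $X$ has a basis of open sets whose boundaries are null for every $\mu\in\Delta$. For the invariant measures of a dynamical system, this is the property studied by Lindenstrauss and Weiss (\cite{LW}). It holds for minimal actions whose ergodic measures form a compact set of finite dimension (\cite{KKP}; see \cite{Ma} for free actions and dimension zero). Elliott and Niu (\cite{EN}) treated compact sets of arbitrary dimension, for several classes of systems, by means of a condition which they call approximate divisibility (Definition \ref{defn-ad}). The purpose of this note is to give simpler proofs of their two main results.

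\begin{thm}[Theorem 1.3 of \cite{EN}; Theorem \ref{thm-ad} below]\label{intro-ad}
Every approximately divisible pair $(X,\Delta)$ has the (SBP).
\end{thm}

\begin{thm}[Theorems 1.4, 4.6, and 4.9 of \cite{EN}; Theorems \ref{thm-dyn} and \ref{thm-AH} below]\label{intro-Bauer}
Let $\mathrm C(X)\subseteq A$ be either
\begin{enumerate}
\item the canonical subalgebra of $A=\mathrm C(X)\rtimes\Int^d$, for a free minimal action, or
\item the diagonal of a unital separable AH algebra with diagonal maps which has no finite-dimensional quotient.
\end{enumerate}
Suppose that $\tr(A)$ is a Bauer simplex, that is, its set of extreme points is closed. Then $(X,\tr(A)|_{\mathrm C(X)})$ has the (SBP). If $A$ is simple, as it is in case (1), then $A\cong A\otimes\mathcal Z$.

Likewise, an action of an infinite amenable group with the uniform Rokhlin property (URP) has the (SBP) if its invariant measures form a Bauer simplex. If it is also free and minimal, with Cuntz comparison of open sets (COS), then its crossed product is $\mathcal Z$-absorbing.
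\end{thm}

Both theorems come from one step. Given two disjoint closed sets, place $n$ disjoint walls in the gap between them, and use the $i$th wall on the $i$th piece of an almost partition of $X$. If each piece sees at most a fraction $\theta$ of each wall, the measure of the gap is multiplied by at most $\theta$, up to a small error. Repeating the step leaves a null gap (Theorem \ref{thm-split}).

The proof of Theorem \ref{intro-ad} in \cite{EN} goes through a trace norm criterion for the (SBP), the Baire category theorem, and a general position lemma on nerve complexes. The independent proof for crossed products with relative uniform property $\Gamma$ in \cite{KLTV}, and its groupoid version in \cite{Lu}, go through complemented partitions of unity. None of these tools is needed here.

Moreover, any one $\theta<1$ will do, so the pieces need be neither small nor of equal measure. This simplifies the Bauer case. Under the (URP), two pieces chosen greedily replace the equal partitions which \cite{EN} obtains from the tilings of \cite{DHZ}. For $\Int^d$, the pieces are bands of values of one explicit function, and the (URP) is not used to get the (SBP). Thus the proofs of all the (SBP) statements above are self-contained.

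Only the passage from the (SBP) to $\mathcal Z$-absorption uses substantial outside results. For crossed products we quote the same earlier theorems as \cite{EN} (Theorem \ref{thm-quoted}). For AH algebras, we replace the dimension growth argument of \cite{EN} by a direct verification of the criterion of Hirshberg and Orovitz (Theorem \ref{thm-HO}).

Several ingredients are borrowed. Making a different cut on each piece of a partition is the idea behind Theorem 3.5 of \cite{EN} and Lemma 2.4 of \cite{CETWW}; see also the Urysohn-type approach to product actions in \cite{KL}. The passage from small gaps to null boundaries is as in Theorem 5.5 of \cite{KS}. The use of extremality in Proposition \ref{prop-Bauer} is that of Proposition 3.1 of \cite{CETW} and Lemma 4.3 of \cite{EN}. Further sources are indicated where they are used.

\section{A criterion for the small boundary property}

Throughout, $X$ is a compact metrizable space, and $\mu(a)$ stands for $\int a\,d\mu$. In this section $\Delta$ is any set of Borel probability measures on $X$.

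\begin{defn}\label{defn-split}
Let us say that $(X,\Delta)$ \emph{splits} if there are $n\in\mathbb N$ and $\theta\in(0,1)$ with the following property. For every finite set $\mathcal F\subseteq \mathrm C(X)^+$ and every $\eps>0$, there are disjoint closed sets $P_1,\dots,P_n\subseteq X$ such that, for all $\mu\in\Delta$,
\begin{enumerate}
\item $\mu(X\setminus\bigcup_i P_i)\leq\eps$, and
\item $\int_{P_i}a\,d\mu\leq\theta\mu(a)+\eps$ for $a\in\mathcal F$ and $i=1,\dots,n$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm-split}
If $(X,\Delta)$ splits, then it has the (SBP).
\end{thm}

\begin{proof}
Let $E$ and $F$ be disjoint closed sets, with gap $R=X\setminus(E\cup F)$, and let $\eps>0$. We claim that $E$ and $F$ have disjoint closed neighbourhoods whose gap $R'$ satisfies
\begin{equation}\label{eq-shrink}
\mu(R')\leq\theta\mu(R)+(n+1)\eps,\quad\mu\in\Delta.
\end{equation}
Take a continuous $f:X\to[0,1]$ which is $0$ on $E$ and $1$ on $F$, and numbers $0<s_1<t_1<\dots<s_n<t_n<1$. The walls $f^{-1}([s_i,t_i])$ are disjoint compact subsets of the open set $R$. So there are $a_i\in\mathrm C(X)^+$, with $a_i=1$ on the $i$th wall, such that $\sum_i a_i\leq 1_R$. Choose $P_1,\dots,P_n$ for $\{a_1,\dots,a_n\}$ and $\eps$, and put
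$$E'=E\cup\bigcup_i\big(P_i\cap\{f\leq s_i\}\big),\qquad F'=F\cup\bigcup_i\big(P_i\cap\{f\geq t_i\}\big).$$
These sets are closed and disjoint. A point of $P_i$ which is in neither of them lies in the $i$th wall. Hence their gap has measure at most
$$\eps+\sum_i\int_{P_i}a_i\,d\mu\leq\theta\mu(R)+(n+1)\eps.$$
Enlarging $E'$ and $F'$ to disjoint closed neighbourhoods proves the claim.

Now let $O$ be an open neighbourhood of a point $x$, and fix $\rho\in(\theta,1)$. Start with $E_0=\{x\}$ and $F_0=X\setminus O$, and apply \eqref{eq-shrink} repeatedly, with $(n+1)\eps=(\rho-\theta)\rho^k$ at step $k=0,1,\dots$. This gives disjoint closed sets $E_k$ and $F_k$, lying in the interiors of $E_{k+1}$ and $F_{k+1}$ respectively, whose gap has measure at most $\rho^k$ for all $\mu\in\Delta$. The sets $U=\bigcup_kE_k$ and $V=\bigcup_kF_k$ are open and disjoint, and $x\in U\subseteq O$. The boundary of $U$ misses $U\cup V$, so it lies in every gap and is null.
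\end{proof}

\section{Approximate divisibility}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $J_{2,\omega,\Delta}$ be the ideal of those $(f_k)\in l^\infty(\mathrm C(X))$ with $\lim_{k\to\omega}\sup_{\mu\in\Delta}\mu(\abs{f_k}^2)=0$. Each sequence $(\mu_k)$ in $\Delta$ defines a limit trace $(f_k)\mapsto\lim_{k\to\omega}\mu_k(f_k)$ on the quotient. The set of limit traces is denoted by $\Delta_\omega$.

\begin{defn}[Definition 3.2 of \cite{EN}]\label{defn-ad}
Approximate divisibility of $(X,\Delta)$ means that, for some constant $K>0$ and every $n$, the unit of $l^\infty(\mathrm C(X))/J_{2,\omega,\Delta}$ is a sum of orthogonal projections $p_1,\dots,p_n$ with
$$\tau(p_ia)\leq\frac Kn\tau(a),\quad a\in\mathrm C(X)^+,\ \tau\in\Delta_\omega,\ i=1,\dots,n.$$
\end{defn}

\begin{thm}\label{thm-ad}
An approximately divisible pair splits, and therefore has the (SBP).
\end{thm}

\begin{proof}
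Fix one $n>K$, and set $\theta=K/n$. Lift $h=\sum_i ip_i$ to a bounded sequence $(h_k)$ of real functions. For each $k$, the closed sets $P_{i,k}=\{\abs{h_k-i}\leq1/3\}$, $i=1,\dots,n$, are disjoint. Let $\phi_i:\Real\to[0,1]$ be continuous, equal to $1$ on $[i-1/3,i+1/3]$, and zero at the other integers. Let $\psi(t)=3\operatorname{dist}(t,\{1,\dots,n\})$. Then $\phi_i(h)=p_i$ and $\psi(h)=0$. So, for any sequence $(\mu_k)$ in $\Delta$, with limit trace $\tau$, and any $a\in\mathrm C(X)^+$,
\begin{align*}
\lim_{k\to\omega}\mu_k\Big(X\setminus\bigcup_iP_{i,k}\Big)&\leq\tau(\psi(h))=0,\\
\lim_{k\to\omega}\Big(\int_{P_{i,k}}a\,d\mu_k-\theta\mu_k(a)\Big)&\leq\tau(p_ia)-\theta\tau(a)\leq0.
\end{align*}
Given $\mathcal F$ and $\eps$, it follows that for some $k$ the sets $P_{i,k}$ satisfy the finitely many inequalities of Definition \ref{defn-split} for all $\mu\in\Delta$. Indeed, otherwise one could take $\mu_k$ to be a counterexample for each $k$.
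\end{proof}

\begin{rem}
For free actions of countably infinite amenable groups the converse holds, by the proof of Theorem 9.4 of \cite{KS}, as is recorded in \cite{EN}. It plays no role below.
\end{rem}

\section{Bauer simplexes}

Let a discrete group $\Gamma$ act on $X$. Write $\mathcal M$ for the simplex of invariant probability measures, and $\partial\mathcal M$ for its set of extreme points.

\begin{defn}\label{defn-aip}
Let us say that $(X,\Gamma)$ has \emph{almost invariant partitions} if there are $n\in\mathbb N$ and $\theta\in(0,1)$ such that, for every finite $L\subseteq\Gamma$ and every $\delta>0$, there are disjoint closed sets $P_1,\dots,P_n$ with
$$\mu\Big(X\setminus\bigcup_iP_i\Big)\leq\delta,\qquad\mu(P_i)\leq\theta,\qquad\mu(gP_i\setminus P_i)\leq\delta$$
for all $\mu\in\mathcal M$, $g\in L$, and $i=1,\dots,n$.
\end{defn}

\begin{prop}\label{prop-Bauer}
If $(X,\Gamma)$ has almost invariant partitions and $\mathcal M$ is a Bauer simplex, then $(X,\mathcal M)$ has the (SBP).
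\end{prop}

\begin{proof}
We show that $(X,\partial\mathcal M)$ splits, with the same $n$ and $\theta$. Suppose that this fails for some $\mathcal F$ and $\eps$. For each $\alpha=(L,\delta)$ with $\delta\leq\eps$, the sets $P_i^\alpha$ of Definition \ref{defn-aip} then violate Definition \ref{defn-split}(2) for some $\mu_\alpha\in\partial\mathcal M$. Direct the indices by letting $L$ increase and $\delta$ decrease. On a subnet, the violation occurs for a fixed $i$ and a fixed $a$, the measures $\mu_\alpha$ converge weak* to some $\mu$, and the restrictions $\nu_\alpha=\mu_\alpha|_{P_i^\alpha}$ converge weak* to some $\nu$. Thus
$$\nu(a)\geq\theta\mu(a)+\eps,\qquad 0\leq\nu\leq\mu,\qquad\nu(X)\leq\theta.$$
The measure $\nu$ is invariant, since $\norm{g_*\nu_\alpha-\nu_\alpha}=2\mu_\alpha(gP_i^\alpha\setminus P_i^\alpha)\leq2\delta$ for $g\in L$. The measure $\mu$ is extreme, since $\partial\mathcal M$ is closed. Hence $\nu=\nu(X)\mu\leq\theta\mu$, a contradiction.

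By Theorem \ref{thm-split}, $(X,\partial\mathcal M)$ has the (SBP). A closed set $E$ which is null for $\partial\mathcal M$ is null for $\mathcal M$, because the upper semicontinuous affine function $\mu\mapsto\mu(E)$ attains its maximum at an extreme point.
\end{proof}

\subsection{Crossed products}

We construct almost invariant partitions in two situations; the two lemmas are independent of each other. The function $r$ in the first is a weighted distance to a marker set, in the spirit of the Voronoi tilings of \cite{GLT}.

\begin{lem}\label{lem-Zd}
A minimal action of $\Int^d$ on an infinite space $X$ has almost invariant partitions, with $n=4d$ and $\theta=3/4$.
\end{lem}

\begin{proof}
Write $T^g$ for the action and $\abs g$ for the $l^1$-norm. Let $M\in\mathbb N$ and $N=nM$. Since orbits are infinite, there are non-empty open sets with any prescribed number of disjoint translates. So we may choose a non-empty open set $U$ such that $Y=\bigcup_{\abs g<dN}T^gU$ satisfies $\mu(Y)\leq d/N$ for all $\mu\in\mathcal M$. Choose a non-empty open $V$ with $\overline V\subseteq U$. By minimality there is $H$ such that $X=\bigcup_{\abs g<H}T^gV$. Let $\phi:X\to[0,H]$ be continuous, equal to $0$ on $V$ and to $H$ off $U$, and define
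$$r(x)=\min_{g\in\Int^d}\big(\abs g+\phi(T^gx)\big).$$
As $r<H$, a minimizing $g$ satisfies $\abs g<H$ and $T^gx\in U$. In particular $r$ is continuous. Also $\abs{r(T^gx)-r(x)}\leq\abs g$ for all $g$ and $x$.

If $x\notin Y$, a minimizing $g$ has $\abs g\geq dN$, and so has a coordinate of modulus at least $N$. For the corresponding $v\in\{\pm e_1,\dots,\pm e_d\}$ we have $\abs{g-tv}=\abs g-t$ for $0\leq t<N$. Together with the Lipschitz bound, this gives
\begin{equation}\label{eq-descend}
r(T^{tv}x)=r(x)-t,\quad t=0,\dots,N-1.
\end{equation}
Let $X_v$ be the set of points satisfying \eqref{eq-descend}, and consider the bands $I_s=r^{-1}([s,s+1)+N\Int)$, $s\in\Int$. The $N$ translates $T^{tv}(X_v\cap I_s)\subseteq I_{s-t}$ are disjoint, so $\mu(X_v\cap I_s)\leq1/N$. Since $Y$ and the $2d$ sets $X_v$ cover $X$,
$$\mu(I_s)\leq 3d/N,\quad s\in\Int,\ \mu\in\mathcal M.$$
Now take the disjoint closed sets
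$$P_i=r^{-1}\big([(i-1)M+1,\,iM]+N\Int\big),\quad i=1,\dots,n.$$
Each is covered by $M$ bands, so $\mu(P_i)\leq3d/n=3/4$. The complement of their union is covered by $n$ bands, and $T^gP_i\setminus P_i$ by $2\abs g+1$ bands. It remains to take $M$ large.
\end{proof}

Let $\Gamma$ be amenable. The (URP) of \cite{Niu-URP} provides, for every $\delta>0$, closed sets $B_1,\dots,B_m\subseteq X$ and F{\o}lner sets $S_1,\dots,S_m\subseteq\Gamma$, as invariant as desired, with the following properties: the sets $gB_j$ ($g\in S_j$, $j=1,\dots,m$) are disjoint, and the complement of their union has measure less than $\delta$ for all $\mu\in\mathcal M$. The next proof uses the greedy selection of Ornstein and Weiss (\cite{OW}), with a single tile.

\begin{lem}\label{lem-URP}
An action of an infinite amenable group with the (URP) has almost invariant partitions, with $n=2$ and $\theta=2/3$.
\end{lem}

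\begin{proof}
Given $L$ and $\delta$, choose a non-empty finite $F\subseteq\Gamma$ with $\abs{gF\setminus F}\leq\delta\abs F$ for $g\in L$. Choose towers as above so invariant that each $S=S_j$ satisfies
$$\abs S\geq6\abs F\quad\text{and}\quad\abs{C}\geq\tfrac23\abs S,\quad\text{where }C=\{c\in\Gamma:Fc\subseteq S\}.$$
(The first condition is possible because $\Gamma$ is infinite.) We build a set $Q\subseteq S$, starting from the empty set. As long as $\abs Q<\abs S/3$, we have
$$\sum_{c\in C}\abs{Fc\cap Q}\leq\abs F\abs Q<\tfrac12\abs F\abs C,$$
so some $Fc\subseteq S$ has more than half of its points outside $Q$; add it to $Q$. When this process stops, $\abs S/3\leq\abs Q\leq\abs S/2$. At most $2\abs Q/\abs F\leq\abs S/\abs F$ translates have been used, and so $\abs{gQ\setminus Q}\leq\delta\abs S$ for $g\in L$.

With $Q_j\subseteq S_j$ so chosen, put $P_1=\bigcup_jQ_jB_j$ and $P_2=\bigcup_j(S_j\setminus Q_j)B_j$. For $\mu\in\mathcal M$ we have $\sum_j\abs{S_j}\mu(B_j)\leq1$. Hence $\mu(P_1)\leq1/2$, $\mu(P_2)\leq2/3$, and $\mu(gP_1\setminus P_1)\leq\delta$ for $g\in L$. Finally, $gP_2\setminus P_2$ lies in the union of $P_1\setminus gP_1$ and $X\setminus(P_1\cup P_2)$, so it has measure at most $2\delta$.
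\end{proof}

The property (COS) of \cite{Niu-URP} asks for $\lambda\in(0,1]$ and $m\in\mathbb N$ such that, for $f,f'\in\mathrm C(X)^+$, the inequalities $\mu(\{f>0\})<\lambda\mu(\{f'>0\})$, $\mu\in\mathcal M$, imply that $f$ is Cuntz subequivalent to $f'\otimes1_m$ over $\mathrm C(X)\rtimes\Gamma$. We quote the following.

\begin{thm}[Theorem 5.4 of \cite{LW}, Theorem 4.8 of \cite{Niu-Z}; Theorems 4.2 and 5.5 of \cite{Niu-Zd}]\label{thm-quoted}
A free minimal action of an infinite amenable group with the (URP), the (COS), and the (SBP) has a $\mathcal Z$-absorbing crossed product. Free minimal actions of $\Int^d$ have the (URP) and the (COS).
\end{thm}

\begin{thm}\label{thm-dyn}
Let $(X,\Gamma)$ be a free minimal action of $\Int^d$, or an action of an infinite amenable group with the (URP). If $\mathcal M$ is a Bauer simplex, then $(X,\mathcal M)$ has the (SBP). The crossed product is then $\mathcal Z$-absorbing in the first case, and also in the second if the action is free and minimal and has the (COS).
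\end{thm}

\begin{proof}
Apply Lemma \ref{lem-Zd} or Lemma \ref{lem-URP}, then Proposition \ref{prop-Bauer} and Theorem \ref{thm-quoted}.
\end{proof}

For a free action, restriction to $\mathrm C(X)$ identifies $\tr(\mathrm C(X)\rtimes\Gamma)$ with $\mathcal M$. So this proves the crossed product statements of Theorem \ref{intro-Bauer}.

\subsection{AH algebras with diagonal maps}

Let $A=\varinjlim A_k$, where $A_k=\bigoplus_j\mathrm M_{n_{k,j}}(\mathrm C(Z_{k,j}))$, the spaces $Z_{k,j}$ are compact and metrizable, and the connecting maps are unital and diagonal. Put $Z_k=\bigsqcup_jZ_{k,j}$. Thus, for $m>k$, an element $y\in A_k$ is given on each $Z_{m,j}$ by
$$y(z)=\operatorname{diag}\big(y(\lambda_1(z)),\dots,y(\lambda_r(z))\big),$$
where each $\lambda_s$ is a continuous map into one of the spaces $Z_{k,i}$. We call these diagonal blocks the $k$-blocks; their size is at most $N_k=\max_in_{k,i}$. After replacing each $A_k$ by its image in $A$, we may assume that $A_k\subseteq A$. Let $D_k\subseteq A_k$ be the diagonal matrices, and let $D=\mathrm C(X)$ be the closure of $\bigcup_kD_k$.

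The permutation matrices of $A_k$ form a finite group $\Gamma_k$, and $\Gamma_k\subseteq\Gamma_{k+1}$. The group $\Gamma=\bigcup_k\Gamma_k$ acts on $D$ by conjugation, and hence on $X$. The tracial states of $A_k$ correspond bijectively, by restriction, to the $\Gamma_k$-invariant states of $D_k$. So restriction identifies $\tr(A)$ with $\mathcal M$.

Assume from now on that $A$ has no finite-dimensional quotient. Then $\min_jn_{m,j}\to\infty$, for otherwise a limit along $\omega$ of point evaluations would be a finite-dimensional unital representation of $A$.

\begin{thm}\label{thm-AH}
If $\tr(A)$ is a Bauer simplex, then $(X,\tr(A)|_D)$ has the (SBP). If $A$ is moreover simple, then $A\cong A\otimes\mathcal Z$.
\end{thm}

\begin{proof}
Given $k$, take $m$ with $n_{m,j}\geq6N_k$ for all $j$. In each summand of $A_m$, select $k$-blocks of total size between $n_{m,j}/3$ and $n_{m,j}/2$. The projection $p\in D_m$ onto the selected blocks commutes with $\Gamma_k$, and $1/3\leq\tau(p)\leq1/2$ for all $\tau\in\tr(A)$. The clopen supports of $p$ and $1-p$ therefore provide almost invariant partitions, with $\theta=2/3$, and Proposition \ref{prop-Bauer} gives the (SBP). The second statement is Proposition \ref{prop-Z} below.
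\end{proof}

We write $\precsim$ for Cuntz subequivalence, and use the standard facts (\cite{Ror}) that $\norm{a-b}<\eps$ implies $(a-\eps)_+\precsim b$, and that $a\precsim b$ if $(a-\eps)_+\precsim b$ for all $\eps>0$.

\begin{thm}[Definition 2.1 and Theorem 4.1 of \cite{HO}]\label{thm-HO}
Let $B\not\cong\Comp$ be a simple separable unital nuclear C*-algebra. Suppose that for every finite $\mathcal F\subseteq B$, $\eps>0$, $n\in\mathbb N$, and non-zero $a\in B^+$, there is a completely positive contractive order zero map $\psi:\mathrm M_n\to B$ such that $1-\psi(1)\precsim a$ and $\norm{[\psi(x),y]}\leq\eps\norm x$ for $x\in\mathrm M_n$ and $y\in\mathcal F$. Then $B\cong B\otimes\mathcal Z$.
\end{thm}

That diagonal elements can be compared by rank, whatever the dimension of the base space, is known (see \cite{Niu-URP} and \cite{CT}). The case we need follows quickly from the usual property of a Vandermonde matrix.

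\begin{lem}\label{lem-comp}
Let $A$ be simple and let $a\in A^+$ be non-zero. There is $\eta>0$ such that $c\precsim a$ whenever $c\in D^+$ and $\mu(\{c>0\})<\eta$ for all $\mu\in\mathcal M$.
\end{lem}

\begin{proof}
Approximating $a$ and cutting down gives a non-zero $a'\in A_k^+$ with $a'\precsim a$, for some $k$. Compressing $a'$ by a suitable diagonal matrix unit gives a non-zero $b\in D_k^+$ with $b\precsim a$. By simplicity, some sum $\sum_{i=1}^qx_i^*bx_i$ is invertible in some $A_m$. Put $\eta=1/q$. Then $\rank b(z)\geq\eta n_{m,j}$ on $Z_{m,j}$, for all large $m$ and all $j$.

Let $c$ be as stated and let $\eps>0$. Choose $c'\in\bigcup_lD_l^+$ with $\norm{c-c'}<\eps$, and put $c_0=(c'-2\eps)_+$, so that $(c-3\eps)_+\precsim c_0$. Let $e$ be a continuous function of $c'$, with values in $[0,1]$, which is $0$ where $c'\leq\eps$ and $1$ where $c'\geq2\eps$. As $e$ vanishes where $c$ does, $\tau(e)<\eta$ for all $\tau\in\tr(A)$. The same then holds for all $\tau\in\tr(A_m)$ when $m$ is large, since a limit of counterexamples would be a trace of $A$. Since $ec_0=c_0$, for such $m$ we have $\rank c_0(z)<\eta n_{m,j}$ on $Z_{m,j}$.

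It suffices to show that $c_0\precsim b$ in each summand $\mathrm M_N(\mathrm C(Z))$ of $A_m$. With $R=\lceil\eta N\rceil$ we have $\rank c_0(z)\leq R\leq\rank b(z)$ on $Z$. Let $v=(s^t)_{0\leq t<R,\,1\leq s\leq N}$, an $R\times N$ matrix of which any $R$ columns are independent. There is $\kappa>0$ such that $\norm{v\xi}^2\geq\kappa\norm\xi^2$ whenever $\xi$ has at most $R$ non-zero coordinates. Since $c_0$ is diagonal, this gives $\kappa c_0\leq c_0^{1/2}v^*vc_0^{1/2}$. Since $b$ is diagonal, $vbv^*$ is invertible in $\mathrm M_R(\mathrm C(Z))$. Therefore
\[
c_0\precsim c_0^{1/2}v^*vc_0^{1/2}\sim vc_0v^*\precsim vbv^*\precsim b.\qedhere
\]
\end{proof}

The last proof follows the pattern used for almost finite actions in \cite{Kerr}: match the parts of a tower on which the given elements nearly agree.

\begin{prop}\label{prop-Z}
If $A$ is simple and $(X,\mathcal M)$ has the (SBP), then $A\cong A\otimes\mathcal Z$.
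\end{prop}

\begin{proof}
Let $\mathcal F$, $\eps$, $n$, and $a$ be as in Theorem \ref{thm-HO}, and let $\eta$ be given by Lemma \ref{lem-comp}. We may assume that $\mathcal F\subseteq A_k$. Partition $Z_k$ into $q$ sets, called colours, each lying in a single $Z_{k,i}$, on which every $y\in\mathcal F$ varies by less than $\eps/3$. Choose $m>k$ with $nqN_k<\eta n_{m,j}/2$ for all $j$.

Fix $z\in Z_{m,j}$, and give the $s$th $k$-block the colour of $\lambda_s(z)$. Group the blocks of each colour into $n$-tuples, leaving fewer than $n$ over. Let $\rho_z:\mathrm M_n\to\mathrm M_{n_{m,j}}(\Comp)\subseteq A_m$ be the homomorphism which is $x\mapsto x\otimes1$ on each tuple and zero elsewhere. Then $\rho_z(1)$ is a diagonal projection of rank at least $(1-\eta/2)n_{m,j}$. On each tuple, $y(z)$ is within $\eps/3$ of a matrix of the form $1\otimes w$. So $z$ has an open neighbourhood $O_z\subseteq Z_{m,j}$ such that
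\begin{equation}\label{eq-comm}
\norm{[\rho_z(x),y(z')]}\leq\eps\norm x,\quad z'\in O_z,\ x\in\mathrm M_n,\ y\in\mathcal F.
\end{equation}

Let $\pi:X\to Z_m$ be the $\Gamma_m$-invariant map dual to the inclusion of the centre of $A_m$ in $D$. By the (SBP), $X$ has a finite cover by open sets $V_l$ with null boundaries such that $\pi(\overline{V_l})\subseteq O_{z_l}$ for some points $z_l$. Replacing $V_l$ by $\Gamma_mV_l$, we make these sets $\Gamma_m$-invariant. The open sets $W_l=V_l\setminus\bigcup_{l'<l}\overline{V_{l'}}$ are disjoint and $\Gamma_m$-invariant, and the complement of their union is null. Choose $\Gamma_m$-invariant $f_l\in D^+$ with $\{f_l>0\}=W_l$. The closed sets $E_t=\{\sum_lf_l\leq1/t\}$ decrease to a null set as $t\to\infty$. By Dini's theorem for the upper semicontinuous functions $\mu\mapsto\mu(E_t)$, there is $t$ such that $\mu(E_t)<\eta/2$ for all $\mu\in\mathcal M$. Put
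$$h_l=\min(1,tf_l)\qquad\text{and}\qquad\psi(x)=\sum_lh_l\rho_{z_l}(x).$$
The positive contractions $h_l$ are orthogonal. They commute with $D_m$ and $\Gamma_m$, and hence with $A_m$. So $\psi$ is a completely positive contractive order zero map, and
$$\norm{[\psi(x),y]}=\max_l\norm{h_l[\rho_{z_l}(x),y]}\leq\eps\norm x,\quad y\in\mathcal F.$$
The inequality follows from \eqref{eq-comm}, because $h_l=h_l\chi_l$ for a central $\chi_l\in A_m$ with $0\leq\chi_l\leq1$ which vanishes off $O_{z_l}$.

Finally, $c=1-\psi(1)$ belongs to $D^+$, and
$$\{c>0\}\subseteq E_t\cup\bigcup_l\big(W_l\cap\{\rho_{z_l}(1)=0\}\big).$$
The set $W_l$ lies over a single summand of $A_m$ and is $\Gamma_m$-invariant. So it meets the supports of the diagonal matrix units of that summand in sets of equal measure, and the $l$th set in the union has measure at most $\eta\mu(W_l)/2$. Hence $\mu(\{c>0\})<\eta$ for all $\mu\in\mathcal M$, and $c\precsim a$ by Lemma \ref{lem-comp}. Theorem \ref{thm-HO} now applies.
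\end{proof}

\begin{thebibliography}{99}

\bibitem{CT} A.~Cano and A.~S.~Toms, \emph{New structure for Villadsen algebras of the first type}, arXiv:2610.38142.

\bibitem{CETW} J.~Castillejos, S.~Evington, A.~Tikuisis, and S.~White, \emph{Uniform property $\Gamma$}, Int. Math. Res. Not. (2022), 9864--9908.

\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter, \emph{Nuclear dimension of simple C*-algebras}, Invent. Math. 224 (2021), 245--290.

\bibitem{DHZ} T.~Downarowicz, D.~Huczek, and G.~Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. 747 (2019), 277--298.

\bibitem{EN} G.~A.~Elliott and Z.~Niu, \emph{On the small boundary property, $\mathcal Z$-absorption, and Bauer simplexes}, arXiv:2406.09748.

\bibitem{GLT} Y.~Gutman, E.~Lindenstrauss, and M.~Tsukamoto, \emph{Mean dimension of $\Int^k$-actions}, Geom. Funct. Anal. 26 (2016), 778--817.

\bibitem{HO} I.~Hirshberg and J.~Orovitz, \emph{Tracially $\mathcal Z$-absorbing C*-algebras}, J. Funct. Anal. 265 (2013), 765--785.

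\bibitem{Kerr} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020), 3697--3745.

\bibitem{KKP} D.~Kerr, G.~Kopsacheilis, and S.~Petrakos, \emph{Bauer simplices and the small boundary property}, arXiv:2404.04634.

\bibitem{KL} D.~Kerr and H.~Li, \emph{The small boundary property in products}, arXiv:2406.12697.

\bibitem{KS} D.~Kerr and G.~Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020), 1--31.

\bibitem{KLTV} G.~Kopsacheilis, H.-C.~Liao, A.~Tikuisis, and A.~Vaccaro, \emph{Uniform property $\Gamma$ and the small boundary property}, arXiv:2406.09808.

\bibitem{LW} E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

\bibitem{Lu} X.~Lu, \emph{Tracial $\mathcal Z$-stability and almost elementariness of groupoids}, arXiv:2612.10141.

\bibitem{Ma} X.~Ma, \emph{Invariant ergodic measures and the classification of crossed product C*-algebras}, arXiv:1711.00886.

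\bibitem{Niu-Z} Z.~Niu, \emph{$\mathcal Z$-stability of transformation group C*-algebras}, Trans. Amer. Math. Soc. 374 (2021), 7525--7551.

\bibitem{Niu-URP} Z.~Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal. Math. 146 (2022), 595--672.

\bibitem{Niu-Zd} Z.~Niu, \emph{Comparison radius and mean topological dimension: $\Int^d$-actions}, Canad. J. Math. 76 (2024), 1240--1266.

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem{Ror} M.~R{\o}rdam, \emph{On the structure of simple C*-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. 107 (1992), 255--269.

\end{thebibliography}

\end{document}
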